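\documentclass[11pt]{amsproc}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{A proof of $Z_\calA(3)\ne0$ without determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsusaka showed that $Z_\calA(3)$ and $Z_\calA(5)$ do not both vanish, and Bachmann then showed that $Z_\calA(3)\ne0$. Both arguments estimate determinants of growing size. We give a short proof of the stronger statement that uses no matrices and rests on the partial fraction expansion of one explicit rational function.
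\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\calA$ be the $\Q$-algebra of sequences $(a_p)_p\in\prod_p\F_p$, where two sequences are identified if they differ at only finitely many primes. Kaneko and Zagier~\cite{KZ} study its elements
\[
 \zeta_\calA(k_1,\ldots,k_r)\coloneqq
 \Biggl(\sum_{0<n_1<\cdots<n_r<p}\frac1{n_1^{k_1}\cdots n_r^{k_r}}\bmod p\Biggr)_p,
 \qquad
 Z_\calA(k)\coloneqq\left(\frac{B_{p-k}}k\bmod p\right)_p,
\]
where the $B_j$ are the Bernoulli numbers. The former are the finite multiple zeta values, and $\zeta_\calA(1,2)=3Z_\calA(3)$ is one of them. Kaneko and Zagier raised the question of whether any such value with $r\ge1$ is non-zero. Matsusaka~\cite[Theorem~1.1]{M} settled it by showing that $Z_\calA(3)$ and $Z_\calA(5)$ cannot both vanish. Bachmann~\cite{B} then shortened the argument and removed $Z_\calA(5)$ from the statement. This note gives a simpler proof of both results.

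\begin{theorem}[Matsusaka, Bachmann]\label{thm:main}
We have $Z_\calA(3)\ne0$. In particular, $Z_\calA(3)$ and $Z_\calA(5)$ are not both zero.
\end{theorem}

The earlier proofs construct a large rational matrix whose rank would drop modulo many primes. Matsusaka's matrix has size $16m$ and is built from multiple harmonic sums, and its non-singularity rests on the computation of a $64\times64$ determinant. Bachmann's proof, the simplest that we know of, uses a matrix of size $2m$. He shows that it is invertible modulo a prime $24m+1$, clears its denominators by factors that vary with the row and the column, and turns the rank bounds into a weighted sum over primes. Ogarko~\cite{O} has refined this determinant to obtain density estimates. We replace the determinant by an explicit integer $N_n$, and for each large prime we only ask whether it divides $N_n$. Ranks, weighted prime sums and primes in arithmetic progressions are no longer needed.

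Comparing the size of one number with its forced prime factors is Matsusaka's strategy. Three further ingredients are due to Bachmann: the use of the interval $(p/4,p/3)$, the summation over it of antisymmetric rational functions with poles of order at most four, and the use of the hypothesis at one extra prime to prove non-vanishing. Our rational function is very-well-poised, like that of Ball and Rivoal~\cite{BR}, and has zeros at non-integral points, as in~\cite{FSZ}. The new step is to tie these zeros to the endpoints of the interval and to treat the endpoints as variables. The sum then vanishes term by term, and the resulting identity~\eqref{eq:key} gives the divisibility, the non-vanishing and most of the denominator estimate.

We start from the known congruence
\begin{equation}\label{eq:bernoulli}
 \sum_{p/4<t<p/3}\frac1{t^3}\equiv5B_{p-3}\pmod p\qquad(p\ge7),
\end{equation}
see~\cite[proof of Proposition~3]{S} and~\cite[Lemma~1]{B}; its short proof is recalled in Section~\ref{sec:proof}. It shows that $Z_\calA(3)=0$ would force
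\begin{equation}\tag{\(\mathrm{W}_p\)}\label{eq:vanish}
 \sum_{p/4<t<p/3}\frac1{t^3}\equiv0\pmod p
\end{equation}
for all but finitely many primes $p$.

Section~\ref{sec:number} defines $N_n$. Section~\ref{sec:upper} shows, without any hypothesis, that it is an integer of absolute value less than $e^{10.5n}$ for large $n$. Section~\ref{sec:lower} shows that the conditions~\eqref{eq:vanish} would make it, for infinitely many $n$, a non-zero multiple of every prime between $n$ and $12n$.

\section{The number \texorpdfstring{$N_n$}{N\_n}}\label{sec:number}

We use the notation $(t)_k\coloneqq t(t+1)\cdots(t+k-1)$, and $[z^j]$ extracts the coefficient of $z^j$ from a power series. The letters $p$ and $q$ denote primes, $v_p$ is the $p$-adic valuation, and $\Z_{(p)}$ is the ring of $p$-integral rational numbers.

Fix an integer $n\ge1$ and indeterminates $x,y$. Consider the following function of $t$ and its partial fraction expansion:
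\begin{equation}\label{eq:R}
 R(t)\coloneqq(2t+n)\,\frac{(t-x)_n(t+x+1)_n(t-y)_n(t+y+1)_n}{(t)_{n+1}^4}
 =\sum_{k=0}^n\sum_{i=1}^4\frac{c_{k,i}}{(t+k)^i}.
\end{equation}
The function $R$, and hence each $c_{k,i}$, is invariant under $x\mapsto-1-x$, under $y\mapsto-1-y$, and under $x\leftrightarrow y$. Its degree in $t$ is $-3$, so $\sum_kc_{k,1}=0$. Together with $R(-n-t)=-R(t)$, this gives
\begin{equation}\label{eq:symmetry}
 (-1)^ic_{n-k,i}=-c_{k,i},\qquad\qquad \sum_{k=0}^nc_{k,i}=0\quad\text{for }i=1,2,4.
\end{equation}

The coefficients are explicit. For $k+l=n$, we have $(z-k+u)_n=(-1)^k(1-u-z)_k(z+u)_l$ and $(z-k)_{n+1}=(-1)^k(1-z)_k\,z\,(z+1)_l$. Putting $t=z-k$ in~\eqref{eq:R} therefore yields
\begin{equation}\label{eq:c}
\begin{gathered}
 c_{k,i}=[z^{4-i}]\,(2z+l-k)\,C_k(-z)\,C_l(z),\\
 \text{where}\quad C_k(z)\coloneqq\frac{(z-x)_k(z+x+1)_k(z-y)_k(z+y+1)_k}{(z+1)_k^4}.
\end{gathered}
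\end{equation}
In particular, $c_{k,i}$ lies in $\Z[1/n!][x,y]$ and has degree at most $2n$ in each variable.

\begin{definition}\label{def:N}
Let
\[
 U_n(x,y)\coloneqq\sum_{k,i}c_{k,i}\sum_{j=1}^k\left(\frac1{(x+j)^i}-\frac1{(y+j)^i}\right),
 \qquad V_n(x,y)\coloneqq\sum_kc_{k,3}.
\]
With $d_n\coloneqq\lcm(1,\ldots,n)$ and $P_n\coloneqq\prod_{p\le n}p$, let
\[
 N_n\coloneqq1728^n\,\frac{d_n^4}{P_n}\,U_n\Bigl(-\frac13,-\frac14\Bigr).
\]
\end{definition}

For example, with $X=x(x+1)$ and $Y=y(y+1)$, one finds $U_1=2(X-Y)$, $V_1=-2(X+Y)-4XY$ and $N_1=-120$.

\begin{lemma}\label{lem:key}
The function $U_n$ is a polynomial in $\Z[1/n!][x,y]$ of degree at most $2n$ in each variable. It is invariant under $x\mapsto-1-x$ and under $y\mapsto-1-y$. For integers $a\ge b\ge0$,
\begin{equation}\label{eq:key}
 U_n(a,b)+V_n(a,b)\sum_{b<t\le a}\frac1{t^3}=
 \begin{cases}
  0&\text{if }a-b\le n,\\[2pt]
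  (-1)^n\,n!^2\,(2b+2)_{2n+1}\big/(b+1)_{n+1}^4&\text{if }a-b=n+1.
 \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We have $U_n(x,y)=W(x,y)-W(y,x)$ with $W(x,y)\coloneqq\sum_{k,i}c_{k,i}\sum_{j=1}^k(x+j)^{-i}$, and clearly $W(x,-1-y)=W(x,y)$. Replacing $k$ by $n-k$ and using~\eqref{eq:symmetry}, we get
\[
 W(-1-x,y)=\sum_{k,i}(-1)^ic_{k,i}\sum_{-k<j\le0}\frac1{(x+j)^i}
 =-\sum_{k,i}c_{k,i}\sum_{k-n<j\le0}\frac1{(x+j)^i}.
\]
Because of the factor $(t-x)_n$ in $R(t)$, it follows that
\[
 W(x,y)-W(-1-x,y)=\sum_{k,i}c_{k,i}\sum_{k-n<j\le k}\frac1{(x+j)^i}=\sum_{h=0}^{n-1}R(x-h)=0.
\]
As functions of $x$, $W(x,y)$ can have poles only at negative integers, and $W(-1-x,y)$ only at non-negative integers. Hence $W$ has no poles. It is the quotient of an element of $\Z[1/n!][x,y]$ by the monic polynomial $(x+1)_n^4$, so it lies in this ring. The degree bound is inherited from the $c_{k,i}$.

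Now take $(x,y)=(a,b)$ and sum~\eqref{eq:R} over the integers $b<t\le a$. By~\eqref{eq:symmetry} and
\[
 \sum_{b<t\le a}\frac1{(t+k)^i}=\sum_{b<t\le a}\frac1{t^i}+\sum_{j=1}^k\left(\frac1{(a+j)^i}-\frac1{(b+j)^i}\right),
\]
the left-hand side of~\eqref{eq:key} equals $\sum_{b<t\le a}R(t)$. The factor $(t-a)_n$ kills the terms with $t>a-n$. No term remains if $a-b\le n$. If $a-b=n+1$, only $R(b+1)$ remains, and this is the stated product.
\end{proof}

\section{An upper bound for \texorpdfstring{$|N_n|$}{|N\_n|}}\label{sec:upper}

Very-well-poised sums often have smaller denominators than their individual terms, as in the work of Krattenthaler and Rivoal~\cite{KR}. The weak form of this phenomenon that we need follows by exchanging two digits in base $p$.

\begin{lemma}\label{lem:V}
For all integers $x,y$, the number $d_nV_n(x,y)$ is an integer divisible by $P_n$.
\end{lemma}

\begin{proof}
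Write $d=d_n$. For $1\le j\le n$, the polynomial $\binom{dz}j=\frac{dz}j\prod_{0<h<j}\bigl(\frac{dz}h-1\bigr)$ lies in $\Z[z]$. By Vandermonde's identity, so does $(dz+u)_k/k!=\binom{dz+u+k-1}k$ for $u\in\Z$ and $0\le k\le n$. For $u=1$ its constant term is $1$. Hence $C_k(\pm dz)\in\Z[[z]]$, and by~\eqref{eq:c},
\begin{equation}\label{eq:dV}
 dV_n(x,y)=[z]\sum_{k+l=n}(2dz+l-k)\,C_k(-dz)\,C_l(dz)\in\Z.
\end{equation}

Let $p\le n$, so that $p\mid d$. Write $k=k'+r$ and $l=l'+s$, where $k',l'$ are multiples of $p$ and $0\le r,s<p$. Then $C_k(z)=C_{k'}(z)C_r(z+k')$. Since $p\nmid r!$, we have $C_r(\pm dz+k')\equiv C_r(0)$ modulo $p\Z_{(p)}[[z]]$. The same holds for $l$, so the summand in~\eqref{eq:dV} is congruent to
\[
 (s-r)\,C_r(0)\,C_s(0)\,C_{k'}(-dz)\,C_{l'}(dz).
\]
The involution $(k'+r,l'+s)\mapsto(k'+s,l'+r)$ preserves $k+l$ and changes the sign of this expression, which is zero at the fixed points. Thus $p$ divides~\eqref{eq:dV}.
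\end{proof}

\begin{proposition}\label{prop:upper}
The number $N_n$ is an integer, and $|N_n|\le e^{(3+\log1728+o(1))n}$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Put $F\coloneqq(d_n^4/P_n)U_n$. For integers $0\le b\le a\le n$, identity~\eqref{eq:key} and Lemma~\ref{lem:V} give
\[
 F(a,b)=-\frac{d_nV_n(a,b)}{P_n}\sum_{b<t\le a}\Bigl(\frac{d_n}t\Bigr)^3\in\Z.
\]
By $F(y,x)=-F(x,y)$ and the two invariances in Lemma~\ref{lem:key}, $F$ takes integer values on all of $\{-n,\ldots,n\}^2$. Its degree in each variable is at most $2n$. Newton's interpolation formula therefore writes it as an integer combination of the products $\binom{x+n}i\binom{y+n}j$ with $0\le i,j\le2n$. Binomial polynomials map $\Z_{(p)}$ to itself, so the denominators of $\binom{n-1/3}i$ and $\binom{n-1/4}j$ are powers of $3$ and of $2$, respectively. The exponents are
\[
 i+v_3(i!)\le3n\qquad\text{and}\qquad2j+v_2(j!)\le6n.
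\]
As $1728=3^3\cdot2^6$, we conclude that $N_n=1728^nF(-1/3,-1/4)\in\Z$.

For the size, take $(x,y)=(-1/3,-1/4)$. Uniformly for $|z|\le1/2$ and $k\le n$,
\[
 |C_k(z)|=\prod_{j=1}^k|C_1(z+j-1)|\le\prod_{j=1}^k\bigl(1+O(1/j)\bigr)\le n^{O(1)}.
\]
Cauchy's estimate in~\eqref{eq:c} gives $|c_{k,i}|\le n^{O(1)}$, and so $|U_n(-1/3,-1/4)|\le n^{O(1)}$. Finally, $d_n$ and $P_n$ are both $e^{(1+o(1))n}$ by the prime number theorem.
\end{proof}

\section{A lower bound for \texorpdfstring{$|N_n|$}{|N\_n|}}\label{sec:lower}

For $p\ge5$, let $\lambda_p\coloneqq\lfloor p/3\rfloor-\lfloor p/4\rfloor$ be the number of terms in~\eqref{eq:vanish}. Note that $|\lambda_p-p/12|<1$.

\begin{lemma}\label{lem:divisibility}
Let $p>\max(n,3)$ satisfy~\eqref{eq:vanish}. Then $p\mid N_n$ if $\lambda_p\le n$, and $p\nmid N_n$ if $\lambda_p=n+1$.
\end{lemma}

\begin{proof}
The polynomials $U_n$ and $V_n$ have coefficients in $\Z_{(p)}$, and $1728^nd_n^4/P_n$ is prime to $p$. Put $a=\lfloor p/3\rfloor$ and $b=\lfloor p/4\rfloor$. Modulo $p$, one of $a$ and $-1-a$ is $-1/3$, and one of $b$ and $-1-b$ is $-1/4$. Lemma~\ref{lem:key} thus gives
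\[
 U_n(-1/3,-1/4)\equiv U_n(a,b)\pmod p,
\]
and by~\eqref{eq:vanish} this is congruent to the right-hand side of~\eqref{eq:key}. If $\lambda_p\le n$, that side is zero. If $\lambda_p=n+1$, it is up to sign a quotient of products of positive integers not exceeding $2a<p$, so it is non-zero modulo $p$.
\end{proof}

\begin{proposition}\label{prop:lower}
Assume~\eqref{eq:vanish} for all but finitely many $p$. Let $n=\lambda_q-1$, where $q$ tends to infinity through the primes. Then $|N_n|\ge e^{(11+o(1))n}$.
\end{proposition}

\begin{proof}
Once $q$ is large, $n\ge3$ and every prime $p>n$ satisfies~\eqref{eq:vanish}. Lemma~\ref{lem:divisibility} with $p=q$ shows that $N_n\ne0$. A prime $p$ with $n<p<12n$ has $\lambda_p<n+1$, so it divides $N_n$ by the same lemma. By the prime number theorem,
\[
 |N_n|\ge\prod_{n<p<12n}p=e^{(11+o(1))n}.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

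For completeness, we first recall the standard derivation of~\eqref{eq:bernoulli}, as given in~\cite[Section~1]{O}. Put $m=p-3$. The Bernoulli polynomial $B_m(T)$ has $p$-integral coefficients, and $B_m(1-T)=B_m(T)$ because $m$ is even. The multiplication formula gives, modulo $p$,
\[
 B_m(1/3)=\tfrac12(3^{1-m}-1)B_m\equiv13B_m,\qquad
 B_m(1/4)=\tfrac12(4^{1-m}-2^{1-m})B_m\equiv28B_m.
\]
For $j=3,4$, the integer $\lfloor p/j\rfloor+1$ is congruent to $1/j$ or to $1-1/j$. Since $t^{-3}\equiv t^{m-1}$, we obtain
\[
 \sum_{p/4<t<p/3}\frac1{t^3}\equiv\frac{B_m(\lfloor p/3\rfloor+1)-B_m(\lfloor p/4\rfloor+1)}m
 \equiv\frac{13-28}{-3}\,B_m=5B_{p-3}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Z_\calA(3)$ were zero, then by~\eqref{eq:bernoulli} only finitely many primes would violate~\eqref{eq:vanish}. Propositions~\ref{prop:upper} and~\ref{prop:lower} would then give $11\le3+\log1728$. This is false, because $e^8>7^4=2401>1728$.
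\end{proof}

\subsection*{AI disclosure}

This note was written by an AI system. No step of the proof relies on machine computation.

\end{document}
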